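\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\title[Counterexamples to the Cheltsov--Rubinstein conjecture]
{On the counterexamples to the Cheltsov--Rubinstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fujita, Liu, S\"u{\ss}, Zhang and
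Zhuang that the Cheltsov--Rubinstein conjecture fails. Both of their surface
counterexamples follow from the central symmetry of a hexagon and one change
of variables in the Ding functional.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold and $D\subset X$ a smooth divisor.
A K\"ahler--Einstein edge (KEE) metric on $(X,(1-\beta)D)$ is a K\"ahler
metric with cone angle $2\pi\beta$ along $D$ that solves
$\operatorname{Ric}\omega=\omega+(1-\beta)[D]$. Such a metric can exist only
if $-K_X-(1-\beta)D$ is ample. When this divisor is ample for all small
$\beta>0$, the pair $(X,D)$ is called \emph{asymptotically log Fano}.
Cheltsov and Rubinstein predicted that existence for small angles is then
decided by one intersection number.

\begin{conjecture}[\cite{CR15}]\label{conj}
A smooth asymptotically log Fano pair $(X,D)$ carries KEE metrics for all
small $\beta>0$ exactly when $(K_X+D)^{\dim X}=0$.
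\end{conjecture}

The vanishing is necessary \cite{CR18,F16}, and for most surfaces it is
sufficient \cite{JMR,CR15,CRZ}. Fujita--Liu--S\"u{\ss}--Zhang--Zhuang
\cite{FLSZZ} showed that it is not always sufficient. Let
$\overline C\subset\bP^1\times\bP^1$ be a smooth curve of bi-degree $(1,2)$.
Let $p_0,p_\infty$ be the ramification points of its degree two projection to
$\bP^1$, and let $p_1$ be any other point of $\overline C$. For
$I\subset\{0,1,\infty\}$, let $S_I$ be the blow-up of the points $p_i$,
$i\in I$, and let $C_I$ be the proper transform of $\overline C$.

\begin{theorem}[{\cite{FLSZZ}; cf.\ \cite[Theorem 1.2]{F22}}]\label{main}
Let $\beta\in(0,1]$, taken rational in the assertions about $\delta$ and
K-stability. The pair $(S_I,(1-\beta)C_I)$ has the following properties.
\begin{enumerate}
\item If $I=\{0\}$, it has no KEE metric. It is K-unstable, with
$\delta\le\frac{4+3\beta}{4+4\beta}$.
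\item If $I=\{0,1\}$ and $\beta<1$, it has no KEE metric. It is K-semistable
but not K-polystable, with $\delta=1$.
\item If $I=\{0,\infty\}$, it has a KEE metric. It is K-polystable, with
$\delta=1$.
\end{enumerate}
In particular, the first two pairs violate Conjecture \ref{conj}.
\end{theorem}

The delicate case is (2), for which \cite{FLSZZ} gives two proofs of
non-existence. One computes an expected vanishing order by Zariski
decomposition, and then passes from a KEE metric to properness, to uniform
K-stability, and to $\delta>1$. The other first constructs the metric in (3)
and then degenerates (2) to (3). Semistability is deduced from that metric and
the semicontinuity of $\delta$ in families. Fujita \cite{F22} reproved the
theorem for small $\beta$, and settled the remaining surfaces, through a case
analysis of plt blow-ups.

Our proof uses coordinates in which the boundary curve is $x-y=axy$. The
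substitution $(x,y)\mapsto e^t(x,y)$ in the Ding functional then excludes KEE
metrics in (1) and (2) at once, for all real angles
(Subsection \ref{ss:counter}). The one substantial input is that a KEE metric
forces properness, which is also the starting point of the first proof above.
No Zariski decomposition, stability theory or existence theorem is involved.
The assertions about $\delta$ and the failure of K-polystability are proved
separately and without analysis (Subsection \ref{ss:K}). Part (3), which is no
longer needed for the others, comes last. Section \ref{s:high} treats higher
dimensions.

Several ingredients are borrowed. The degeneration of (2) to (3), a toric
computation for (1), and the use of Tian's criterion for (3) are in
\cite{FLSZZ}. Obstructing conical metrics by moving the divisor with a
one-parameter subgroup goes back to Li--Sun \cite{LS} and Sz\'ekelyhidi
\cite{Sz}. The use of a basis adapted to two filtrations is taken from
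Abban--Zhuang \cite{AZ}.

\section{The examples in dimension 2}

\subsection{Preliminaries}\label{ss:prelim}

Let $n=\dim X$ and suppose that $L=-K_X-(1-\beta)D$ is ample. Choose smooth
metrics on $-K_X$ and $\mathcal O(D)$ such that the induced metric
$e^{-\varphi}$ on $L$ has positive curvature $\omega=dd^c\varphi$. Put
$V=\int_X\omega^n$. Local coordinates and a local equation $f$ of $D$
trivialize $L$, and the expressions
\[
d\mu=e^{-\varphi}|f|^{-2(1-\beta)}\,d\mathrm{Leb}
\]
define a finite measure on $X$. For smooth $u$ with $\omega+dd^cu>0$, the
\emph{Ding functional} and \emph{Aubin's functional} are
\[
F(u)=-E(u)-\log\int_Xe^{-u}d\mu,\qquad J(u)=\frac1V\int_Xu\,\omega^n-E(u).
\]
Here $E$ is determined by $E(0)=0$ and
$\frac{d}{dt}E(u_t)=\frac1V\int_X\dot u_t\,(\omega+dd^cu_t)^n$.

\begin{theorem}[{\cite[Theorems 2.4, 2.12 and Remark 2.5]{DR}}]\label{proper}
If $(X,(1-\beta)D)$ has a KEE metric, then $F$ is bounded below. If moreover
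$\beta<1$ and $\Aut^0(X,D)$ is trivial, then $F\ge\varepsilon J-c$ for some
constants $\varepsilon,c>0$.
\end{theorem}

Inequalities of this kind pass from edge potentials to smooth ones, because
$u$ is the uniform limit of the edge potentials $u+\eta|s_D|^{2\beta}$ as
$\eta\to0^+$.

For rational $\beta$ and sufficiently divisible $m$, an \emph{$m$-basis type
divisor} is $\frac1{mN}\sum_l\dv(g_l)$, where $g_1,\dots,g_N$ is a basis of
$H^0(X,mL)$. Let $\delta_m$ be the infimum of the log canonical thresholds of
these divisors with respect to $(X,(1-\beta)D)$. Then $\delta=\lim\delta_m$,
and K-semistability is equivalent to $\delta\ge1$ \cite{FO,BJ}.

\subsection{Setup and notation}

Let $X_6$ be the blow-up of $\bP^1\times\bP^1$, with coordinates $(x,y)$, at
$(0,\infty)$ and $(\infty,0)$, and let $H_1,H_2$ be the exceptional curves.
This is the toric del Pezzo surface of degree $6$. Contracting the proper
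transform of $\{x=\infty\}$ gives the toric del Pezzo surface $X_7$ of degree
$7$. Both contain the $(x,y)$-plane $\bC^2$. For $a\in\bC$ put
\[
f_a=x-y-axy.
\]
This defines a smooth $(1,1)$ curve, the graph of $y=x/(1+ax)$, which misses
the two blown-up points. We write $\Gamma_a$ for the corresponding curve on
$X_6$ or $X_7$.

\begin{lemma}
The pairs $(S_I,C_I)$ in Theorem \ref{main} are, in order,
$(X_7,\Gamma_0)$, $(X_6,\Gamma_1)$ and $(X_6,\Gamma_0)$.
\end{lemma}

\begin{proof}
The toric morphism $(w,v)=(xy,x)\colon X_6\to\bP^1\times\bP^1$ is the blow-up
of $(0,0)$ and $(\infty,\infty)$, and $X_7$ is the blow-up of $(0,0)$ alone.
The image of $\Gamma_a$ is the smooth $(1,2)$ curve $w=v^2/(1+av)$, which
passes through both points. The function $w$ on it is always ramified at the
first point, and is ramified at the second exactly when $a=0$. The choices of
$\overline C$ and $p_1$ do not matter: in suitable coordinates $\overline C$
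is $w=v^2$ with $p_0=(0,0)$, and the maps $(\lambda^2w,\lambda v)$ act
transitively on $\overline C\setminus\{p_0,p_\infty\}$.
\end{proof}

From now on $(X,\Gamma_a)$ is one of these three pairs. The class
$-K_X-\Gamma_a$ is that of a fiber $\Phi$ of $xy\colon X\to\bP^1$. Hence
$(K_X+\Gamma_a)^2=0$, and $L=\beta(-K_X)+(1-\beta)\Phi$ is ample for every
$\beta\in(0,1]$.

Trivialize $L$ over $\bC^2$ by means of $x,y$ and $f_a$. On $X_6$ we have
$L=\mathcal O(1+\beta,1+\beta)-H_1-H_2$, so the polygon of $L$ is the hexagon
\[
P_\beta=\{(i,j)\in\bR^2:\ 0\le i,j\le1+\beta,\ |i-j|\le\beta\}.
\]
Thus, when $m\beta$ is an integer, $H^0(X_6,mL)$ is spanned by the monomials
$x^iy^j$ with $(i,j)\in mP_\beta$. Passing to $X_7$ deletes the inequality
$i\le1+\beta$. This adds the triangle $T$ with vertices $(1+\beta,1)$,
$(1+\beta,1+\beta)$ and $(1+2\beta,1+\beta)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8]
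\draw[->] (0,0)--(2.5,0) node[right]{$i$};
\draw[->] (0,0)--(0,1.8) node[above]{$j$};
\draw[thick] (0,0)--(0.6,0)--(1.6,1)--(1.6,1.6)--(1,1.6)--(0,0.6)--cycle;
\draw[thick,fill=gray!25] (1.6,1)--(2.2,1.6)--(1.6,1.6)--cycle;
\fill (0.8,0.8) circle (0.025);
\node at (1.15,1.15) {$P_\beta$};
\node at (1.78,1.42) {$T$};
\node[below] at (0.6,0) {$\beta$};
\draw[dotted] (1.6,1)--(1.6,0) node[below]{$1+\beta$};
\end{tikzpicture}
\caption{The polygon of $L$ is $P_\beta$ on $X_6$ and $P_\beta\cup T$ on $X_7$.}
\end{figure}

Let $b$ be the mean value of $i+j$ on the polygon of $L$. The hexagon is
symmetric about $(\frac{1+\beta}2,\frac{1+\beta}2)$, and $i+j>1+\beta$ on $T$.
Therefore
\begin{equation}\label{b}
b=1+\beta\ \text{ on }X_6,\qquad b>1+\beta\ \text{ on }X_7.
\end{equation}

\subsection{The two counterexamples}\label{ss:counter}

Choose the metric on $L$ invariant under the compact torus, and let $\varphi$
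be its weight on $\bC^2$. The map $\sigma_t(x,y)=(e^tx,e^ty)$ extends to an
automorphism of $X$ preserving $L$. So $u_t=\varphi\circ\sigma_t-\varphi$
extends to a smooth function on $X$, with $\omega+dd^cu_t=\sigma_t^*\omega$.

\begin{proposition}\label{scaling}
There is a constant $c$ such that $F(u_t)\le2(1+\beta-b)t+c$ for all $t\ge0$.
Moreover, $J(u_t)\to\infty$ as $t\to\infty$.
\end{proposition}

\begin{proof}
As for any toric K\"ahler metric, $\varphi$ is a strictly convex function of
$(\log|x|^2,\log|y|^2)$. Its gradient $(x\varphi_x,y\varphi_y)$ is the moment
map, which sends $\omega^2/V$ to the uniform probability measure on the
polygon. Put $h=x\varphi_x+y\varphi_y$. Then $\dot u_t=2h\circ\sigma_t$, so
\[
\frac{d}{dt}E(u_t)=\frac2V\int_Xh\,\omega^2=2b,\qquad
\frac{d}{dt}J(u_t)=\frac2V\int_X(h\circ\sigma_t-h)\,\omega^2.
\]
Thus $E(u_t)=2bt$. By strict convexity the second derivative displayed is
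positive and increasing for $t>0$, so $J(u_t)\to\infty$.

Since $f_a\circ\sigma_{-t}=e^{-t}f_{ae^{-t}}$, changing variables gives
\begin{align*}
\int_Xe^{-u_t}d\mu
&=\int_{\bC^2}e^{-\varphi\circ\sigma_t}|f_a|^{-2(1-\beta)}\,d\mathrm{Leb}\\
&=e^{-2(1+\beta)t}\int_{\bC^2}e^{-\varphi}|f_{ae^{-t}}|^{-2(1-\beta)}\,d\mathrm{Leb}.
\end{align*}
On the unit bidisc $|f_{ae^{-t}}|\le3$. So the last integral has a positive
lower bound independent of $t\ge0$, and the estimate for $F$ follows.
\end{proof}

\begin{proof}[Proof of non-existence in Theorem \ref{main}(1) and (2)]
On $(X_7,\Gamma_0)$, Proposition \ref{scaling} and \eqref{b} give
$F(u_t)\to-\infty$. By Theorem \ref{proper} there is no KEE metric.

On $(X_6,\Gamma_1)$, they show that $F(u_t)$ is bounded above while
$J(u_t)\to\infty$. The group $\Aut^0(X_6)$ preserves each $(-1)$-curve, so it
consists of the maps $(\lambda x,\nu y)$. Such a map preserves $x-y=xy$ only
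if $\lambda=\nu=\lambda\nu$, that is, $\lambda=\nu=1$. Hence
$\Aut^0(X_6,\Gamma_1)$ is trivial, and Theorem \ref{proper} excludes a KEE
metric for every $\beta<1$.
\end{proof}

This already disproves Conjecture \ref{conj}, by both examples. We turn to the
finer assertions of Theorem \ref{main}.

\subsection{K-stability}\label{ss:K}

In this subsection $\beta$ is rational. Let $\iota$ be the involution
$(x,y)\mapsto(1/x,1/y)$ of $X_6$. It preserves $\Gamma_0$ and induces the
central symmetry of the hexagon.

\begin{proposition}\label{notpoly}
For $\beta<1$ the pair $(X_6,(1-\beta)\Gamma_1)$ is not K-polystable.
\end{proposition}

\begin{proof}
The pairs $(X_6,(1-\beta)\Gamma_a)$, $a\in\bC$, form a test configuration
under $\lambda\cdot(x,y,a)=(x/\lambda,y/\lambda,\lambda a)$. It is not a
product, since $\Aut^0(X_6,\Gamma_a)$ is trivial for $a=1$ but not for $a=0$.
Its Donaldson--Futaki invariant is the log Futaki invariant of the
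$\bC^*$-action on the central fiber, which changes sign when the action is
inverted. As $\iota$ conjugates the action to its inverse, the invariant is
zero.
\end{proof}

\begin{remark}
A pair with a KEE metric is K-polystable by Berman \cite{Ber16}. So for
rational $\beta$, Proposition \ref{notpoly} by itself also gives non-existence
in case (2). Nothing about the stability of the central fiber is required.
\end{remark}

The lower bounds come from the next lemma. We view sections of $-kK_{X_6}$ as
polynomials with exponents in $kP_1$.

\begin{lemma}\label{lc}
Let $g\in H^0(X_6,-kK_{X_6})$ be a homogeneous polynomial whose Newton polygon
contains $(k,k)$. Then $(X_6,\frac1k\dv g)$ is log canonical.
\end{lemma}

\begin{proof}
The order of $g$ along a toric curve is the minimum of an affine function on
the Newton polygon. So it is at most the order of the section $(xy)^k$, which
is $k$. The other components of $\dv g$ are closures of lines $x=cy$ with
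$c\ne0$. The exponents of $g$ satisfy $i+j=2k$ and $|i-j|\le k$, hence
$i,j\ge k/2$, so these lines have total multiplicity at most $k$. Thus all
coefficients of $\frac1k\dv g$ are at most $1$.

The support has simple normal crossings away from $(0,0)$ and
$(\infty,\infty)$. At each of these two points the local equation is a form of
degree $2k$. Blowing them up gives a log resolution, and both exceptional
curves have discrepancy $1-2=-1$.
\end{proof}

\begin{proposition}\label{delta}
We have $\delta(X_7,(1-\beta)\Gamma_0)\le\frac{4+3\beta}{4+4\beta}$, and
$\delta(X_6,(1-\beta)\Gamma_a)=1$ for $a=0,1$.
\end{proposition}

\begin{proof}
The blow-up of the origin has log discrepancy $1+\beta$. The multiplicity at
the origin of the basis type divisor formed by the monomials tends to $b$. So
$\delta\le(1+\beta)/b$, which equals $1$ on $X_6$. The polygons $P_\beta$ and
$T$ have areas $2\beta+\beta^2$ and $\beta^2/2$, and $i+j$ has means $1+\beta$
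and $2(1+\beta)$ on them. So on $X_7$
\[
\frac{1+\beta}{b}=\frac{2\beta+\beta^2+\beta^2/2}{2\beta+\beta^2+\beta^2}
=\frac{4+3\beta}{4+4\beta}.
\]

It remains to show that $\delta_m\ge1$ on $X_6$. Fix a prime divisor $Z$ over
$X_6$. Any two filtrations of a finite-dimensional vector space have a common
adapted basis. Choose a basis $g_1,\dots,g_N$ of $H^0(X_6,mL)$ adapted both to
$\ord_Z$ and to the multiplicity at the origin. By the first property, its
divisor $\Delta$ maximizes $\ord_Z$ among $m$-basis type divisors. It is
therefore enough to prove that $(X_6,(1-\beta)\Gamma_a+\Delta)$ is log
canonical. Putting $k=mN$, we have
\[
(1-\beta)\Gamma_a+\Delta=\tfrac1k\dv g,\qquad
g=f_a^{(1-\beta)k}g_1\cdots g_N\in H^0(X_6,-kK_{X_6}).
\]

Let a bar denote the homogeneous part of lowest degree. By the second
property, $\bar g_1,\dots,\bar g_N$ is again a basis of $H^0(X_6,mL)$. A
nonzero term of its determinant in the monomial basis selects one monomial
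from each $\bar g_l$, using every lattice point of $mP_\beta$ once. By central
symmetry these points add up to $\frac{1+\beta}2(k,k)$. The Newton polygon of
$(x-y)^{(1-\beta)k}$ contains $\frac{1-\beta}2(k,k)$. Newton polygons add under
multiplication, so that of
\[
\bar g=(x-y)^{(1-\beta)k}\bar g_1\cdots\bar g_N
\]
contains $(k,k)$. By Lemma \ref{lc}, the pair $(X_6,\frac1k\dv\bar g)$ is log
canonical. Now $\bar g=\lim_{\lambda\to0}\lambda^{-2k}g(\lambda x,\lambda y)$,
and the log canonical threshold is lower semicontinuous on a linear system
\cite{DK}. Hence $(X_6,\frac1k\dv g)$ is log canonical as well.
\end{proof}

Parts (1) and (2) of Theorem \ref{main} are now proved.

\subsection{Blowing up both ramification points}

We use two standard facts about a compact group $G$ of automorphisms. The
first is Tian's criterion in its edge form (\cite{Ber13},
\cite[Theorem 2, Lemma 6.11]{JMR}). Suppose that $G$ preserves $D$ and
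$\omega$, and that for some $\alpha>\frac n{n+1}$ the integrals
$\int_Xe^{-\alpha u}d\mu$ are bounded over all $G$-invariant $\omega$-psh
functions $u$ with $\sup u=0$. Then a KEE metric exists.

The second is Demailly's theorem \cite[Appendix A]{CS}. Let $X$ be Fano, and
let $\omega_0\in c_1(X)$ be a $G$-invariant K\"ahler form. Suppose that
$(X,\frac1k\Sigma)$ is log canonical for every $k$ and every nonempty
$G$-invariant linear system $\Sigma\subset|-kK_X|$. Then, for each
$0<\gamma<1$, the integrals $\int_Xe^{-\gamma(\psi-\sup\psi)}\omega_0^n$ are
bounded over all $G$-invariant $\omega_0$-psh functions $\psi$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $G$ be generated by $\iota$ and the scalars of modulus one. An invariant
system $\Sigma\subset|-kK_{X_6}|$ contains a member given by a homogeneous
polynomial $g$, and also the member given by $\iota^*g$. The Newton polygon of
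$g\cdot\iota^*g$ is symmetric about $(2k,2k)$. By Lemma \ref{lc}, the pair
$(X_6,\frac1{2k}\dv(g\cdot\iota^*g))$ is log canonical, hence so is
$(X_6,\frac1k\Sigma)$. Thus Demailly's theorem applies.

Take $\omega$ to be $G$-invariant. Give the section $s$ defining $\Gamma_0$
the invariant norm $|s|^2=|x-y|^2/((1+|x|^2)(1+|y|^2))$, with curvature
$\theta\ge0$, and put $\omega_0=\omega+(1-\beta)\theta$. For $u$ as in Tian's
criterion, $\psi=u+(1-\beta)\log|s|^2$ is invariant and $\omega_0$-psh. Its
mean, and so its supremum, is bounded below independently of $u$. Fix
$\alpha\in(\frac23,1)$. Then
\[
\int e^{-\alpha u}d\mu\le
c\int e^{-\alpha\psi}\,|s|^{-2(1-\beta)(1-\alpha)}\,\omega_0^2 .
\]
Choose $\gamma\in(\alpha,1)$ so close to $1$ that
$(1-\beta)(1-\alpha)\frac{\gamma}{\gamma-\alpha}<1$. H\"older's inequality
with exponents $\frac\gamma\alpha$ and $\frac\gamma{\gamma-\alpha}$ bounds the
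right-hand side uniformly. So a KEE metric exists for every $\beta\in(0,1]$.
For rational $\beta$, K-polystability follows from \cite{Ber16}, and
$\delta=1$ by Proposition \ref{delta}.
\end{proof}

\section{Counterexamples in higher dimensions}\label{s:high}

Let $(X,D)$ be a smooth asymptotically log Fano pair with
$(K_X+D)^{\dim X}=0$, and let $Y$ be a Fano manifold. Then
$(X\times Y,D\times Y)$ is again asymptotically log Fano, and its log
canonical divisor has top self-intersection zero. For product metrics both
$\mu$ and the normalized Monge--Amp\`ere measure are product measures, so
\[
F_{X\times Y}(u+v)=F_X(u)+F_Y(v).
\]
By Theorem \ref{proper}, the product has no KEE metric as soon as one of the
two summands is unbounded below.

\begin{example}
By Proposition \ref{scaling}, the pair
$(X_7\times\bP^{n-2},\Gamma_0\times\bP^{n-2})$ has no KEE metric for any
$\beta\in(0,1]$. So Conjecture \ref{conj} fails in every dimension $n\ge2$.
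\end{example}

\begin{example}
Let $X$ be Fano with a smooth divisor $D\in|-K_X|$, and let $Y$ be K-unstable.
A Fano manifold is K-semistable if and only if its Ding functional is bounded
below \cite{Li}. So $(X\times Y,D\times Y)$ has no KEE metric for any
$\beta\in(0,1]$. These are the product examples of \cite[\S3.1]{FLSZZ}; one may
take a plane cubic $D\subset\bP^2$ and $Y=\mathrm{Bl}_p\bP^2$.
\end{example}

The necessary condition on the base of the fibration given by $-(K_X+D)$,
proved in \cite[\S3.2]{FLSZZ}, is independent of these counterexamples, and we
do not revisit it.

\end{document}
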